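\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=40mm,bmargin=35mm,hmargin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,eucal,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{uthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\RHom}{\mathbb{R}\mathsf{Hom}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Ass}{\mathsf{Ass}}
\DeclareMathOperator{\Add}{\mathsf{Add}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\hgt}{\mathsf{ht}}
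\DeclareMathOperator{\pd}{\mathsf{pd}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\newterm}[1]{\textbf{#1}}

\title[Tilting complexes over commutative rings]{Tilting complexes over commutative rings and the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the bounded tilting complexes, compact or not, over every countable commutative ring. The answer is a condition on the local cohomology of the ring. Over an uncountable ring this condition remains sufficient, and it characterizes the complexes which stay tilting in all forcing extensions. For regular domains of dimension two we obtain a classification with no restriction on cardinality. In dimension three, we exhibit a silting complex over $\Cbb[x,y,z]$ which is tilting if and only if the continuum hypothesis fails.
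\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

Classical tilting theory has little to say about a commutative ring $R$, since every compact tilting complex is locally a shifted progenerator. The situation changes once large complexes are admitted. In the theory of Psaroudakis--Vitória \cite{PV} and Nicolás--Saorín--Zvonareva \cite{NSZ}, every bounded silting complex $T$ induces a $t$-structure whose heart $\Hcal_T$ has a projective generator. The realization functor $\D^b(\Hcal_T)\to\D^b(R)$ is an equivalence exactly when $T$ is tilting. The silting complexes themselves are known: up to equivalence, there is one complex $T_\Phi$ for each bounded filtration $\Phi=(Z_n\mid n\in\Zbb)$ of $\Spec R$ by Thomason subsets \cite{AJS,H20,MV,AH}. Describing the resulting derived equivalences thus comes down to one question, which Hrbek, Nakamura and Šťovíček \cite{HNS} placed at the centre of their work:
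\begin{center}\emph{for which filtrations $\Phi$ is $T_\Phi$ tilting?}\end{center}

Several special cases have been settled. Tilting \emph{modules} were classified in \cite{APST,HS}. For noetherian $R$, Pavon and Vitória \cite{PV2} proved that the $t$-structures of $\Phi$ which restrict to finitely generated modules are cotilting, and Hrbek and Pavon \cite{HP} lifted the resulting derived equivalences to Krause's recollements and to singularity categories. In these cases $T_\Phi$ is tilting by a result of Hrbek \cite{H24}, who also showed that a tilting complex need not have a cotilting dual. The so-called slice filtrations were studied in \cite{HNS,HM}, and further examples appear in \cite{HHZ}. We are not aware of a complete answer even for the ring $\Zbb[x]$.

Our first aim, reached in Section 2, is to answer the question for all countable rings. Write $\Ical(Z)$ for the set of finitely generated ideals $J$ with $V(J)\subseteq Z$.

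\begin{uthm}[\ref{thm:main}]
Let $R$ be a commutative ring and $\Phi=(Z_n)$ a bounded Thomason filtration. Consider the following conditions, for all integers $n$ and $i$:
\begin{enumerate}
\item[(T1)] $H^i_{Z_n}(R)$ is annihilated by an ideal from $\Ical(Z_{n-i-1})$;
\item[(T2)] if $E\subseteq H^i_{Z_n}(R)$ is a submodule such that $E/JE$ is supported in $Z_{n+1}$ for all $J\in\Ical(Z_{n-i})$, then $E$ is supported in $Z_{n+1}$.
\end{enumerate}
If they hold, then $T_\Phi$ is tilting. The converse is true if each $Z_n$ is a countable union of sets $V(J)$ with $J$ finitely generated, in particular if $R$ is countable.
\end{uthm}

It follows that, over any commutative ring, (T1) and (T2) hold if and only if $T_\Phi$ is tilting in every forcing extension (Corollary~\ref{cor:absolute}). The theorem also shows that the tilting property neither passes to localizations nor can be checked on them, and it gives a negative answer to the tilting form of \cite[Question~7.8]{HNS} (Example~\ref{ex:hochster}, Remark~\ref{rmk:indecent}).

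What happens for uncountable filtrations? Here new tilting complexes appear. In Section 3 we find all of them on regular surfaces. We encode $\Phi$ by the function $f(\pp)=\max\{n\mid\pp\in Z_n\}$, and we call a prime of height one a curve.

\begin{uthm}[\ref{thm:surface}]
Let $R$ be a regular noetherian domain of dimension two, and normalize $f$ by $f(0)=0$. Let $\Delta$ be the intersection graph of the curves on which $f=2$. Then $T_\Phi$ is tilting if and only if $f\le2$ and every countable connected component of $\Delta$ meets a curve on which $f=1$.
\end{uthm}

In higher dimension we do not obtain a classification for uncountable filtrations. Section 4 shows that any such classification has to distinguish between uncountable cardinals.

\begin{uthm}[\ref{thm:cardinal}]
Let $R$ be a Cohen--Macaulay domain of dimension $d\ge1$, finitely generated over a field $k$. Let $c\ge2$, and let $T_c$ be the silting complex given by $f(0)=0$ and $f(\pp)=c$ for $\pp\ne0$. Then $T_c$ is tilting if and only if $c\le d$ and $|k|\ge\aleph_{c-1}$.
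\end{uthm}

Thus the complex $T_3$ over $\Cbb[x,y,z]$ induces a derived equivalence precisely when the continuum hypothesis fails. The link between the homological algebra of rational function fields and cardinal arithmetic goes back to Osofsky \cite{Os} and Gruson \cite{Gr}, and our last section builds on their ideas.

\section{Preliminaries}

In this section we fix the notation for local cohomology and silting complexes, and we restate the tilting property in terms of cell complexes. Throughout, $R$ is a commutative ring and $\D(R)$ is its unbounded derived category, with standard $t$-structure $(\D^{\le0},\D^{\ge0})$. We denote soft truncations by $\tau$ and brutal truncations by $\sigma$. Unadorned tensor products are taken over $R$.

\subsection{Thomason sets and local cohomology}
A subset $Z\subseteq\Spec R$ is \newterm{Thomason} if $Z=\bigcup_\lambda V(J_\lambda)$ for finitely generated ideals $J_\lambda$. It is \newterm{of countable type} if the family $(J_\lambda)$ can be chosen countable. A finitely generated ideal belongs to $\Ical(Z)$ if and only if it contains a finite product of the $J_\lambda$, repetitions allowed. A module is \newterm{$Z$-torsion} if its support lies in $Z$, or equivalently, if each of its elements is annihilated by a member of $\Ical(Z)$.

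For a finite sequence $\xx$ in $R$, let $K(\xx)$ be the Koszul complex, concentrated in degrees $\le0$, and let $K^*(\xx)$ be its $R$-dual. The complexes with $Z$-torsion cohomology form the localizing subcategory generated by the $K(\xx)$ with $V(\xx)\subseteq Z$ \cite{KP}. The associated triangle
\[\Gamma_ZX\to X\to L_ZX\to\Gamma_ZX[1]\]
is obtained by tensoring the one for $R$ with $X$ \cite{BF}. The \newterm{local cohomology} $H^i_Z(X)=H^i(\Gamma_ZX)$ is the direct limit of the Čech cohomologies of $X$ at the ideals of $\Ical(Z)$. For noetherian $R$ it is the usual local cohomology. Both $\Gamma_Z$ and $L_Z$ preserve $\D^{\ge0}$, and $H^0_Z(M)$ is the largest $Z$-torsion submodule of a module $M$. The map $M\to H^0(L_ZM)$ has $Z$-torsion kernel and cokernel, and its target has no non-zero $Z$-torsion submodule.

\subsection{Silting and tilting complexes}
For a class $\mathcal C\subseteq\D(R)$, let $\mathcal C^{\perp_{>0}}$ consist of the objects $X$ with $\Hom(C,X[i])=0$ for all $C\in\mathcal C$ and $i>0$. Similar symbols are read analogously. A \newterm{bounded silting complex} is a bounded complex $T$ of projective modules such that $(T^{\perp_{>0}},T^{\perp_{\le0}})$ is a $t$-structure. Two such complexes are \newterm{equivalent} if they induce the same $t$-structure. The complex $T$ is \newterm{tilting} if $\Add T\subseteq T^{\perp_{<0}}$. By \cite[Corollary~5.2]{PV}, this happens if and only if the realization functor $\D^b(\Hcal_T)\to\D^b(R)$ is an equivalence.

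A \newterm{bounded Thomason filtration} is a decreasing sequence $\Phi=(Z_n\mid n\in\Zbb)$ of Thomason sets with $Z_n=\Spec R$ for $n\ll0$ and $Z_n=\emptyset$ for $n\gg0$. It is \newterm{of countable type} if all the $Z_n$ are. For noetherian $R$, the formula $Z_n=\{\pp\mid f(\pp)\ge n\}$ identifies bounded Thomason filtrations with bounded order-preserving functions $f\colon\Spec R\to\Zbb$. Put
\[\Dcal_\Phi=\{D\in\D(R)\mid K(\xx)\otimes D\in\D^{\le-n}\text{ whenever }V(\xx)\subseteq Z_n\}.\]
The following theorem combines \cite[Theorem~3.6]{MV}, \cite[Theorem~3.3]{AH} and the classification of compactly generated $t$-structures in \cite{AJS,H20}.

\begin{thm}\label{thm:silting}
For each bounded Thomason filtration $\Phi$ there is a bounded silting complex $T_\Phi$ with $T_\Phi^{\perp_{>0}}=\Dcal_\Phi$. This gives a bijection between bounded Thomason filtrations and equivalence classes of bounded silting complexes.
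\end{thm}

Reindexing $\Phi$ only shifts $T_\Phi$, so the following normalization is harmless.

\begin{setting}\label{setting}
Let $\Phi=(Z_n)$ be a Thomason filtration with $Z_0=\Spec R$ and $Z_{b+1}=\emptyset$ for some $b\ge0$. Put $T=T_\Phi$, $\Dcal=\Dcal_\Phi$, and
\[\Xcal={}^{\perp_{>0}}\Dcal,\qquad \Wcal=T^{\perp_{<0}}=\{Y\mid\RHom_R(D,Y)\in\D^{\ge0}\text{ for all }D\in\Dcal\}.\]
\end{setting}

We have $\D^{\le-b}\subseteq\Dcal\subseteq\D^{\le0}$, and hence $\D^{\ge0}\subseteq\Wcal$. Both $\Xcal$ and $\Wcal$ are closed under extensions, retracts and $[-1]$. The class $\Xcal$ is also closed under coproducts, and $\Add T\subseteq\Xcal\cap\Dcal$. By the Milnor sequence, $\Xcal$ contains the homotopy colimit of any sequence of morphisms whose terms and cones lie in $\Xcal$.

\begin{lemma}\label{lem:basic}
In Setting~\ref{setting}, the following hold.
\begin{enumerate}[label=(\roman*)]
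\item $D\in\Dcal$ if and only if $R/J\Lotimes D\in\D^{\le-n}$ for all $n$ and $J\in\Ical(Z_n)$. In this case $M\Lotimes D\in\D^{\le-n}$ for every $Z_n$-torsion module $M$.
\item If $P$ is a perfect complex whose dual $P^*$ has $Z_n$-torsion cohomology in each degree $n$, then $P\in\Xcal$.
\item If $F$ is a flat module with $F=JF$ for all $J\in\Ical(Z_l)$, then $F[l-1]\in\Dcal$.
\item If $D\in\Dcal$ and $J\in\Ical(Z_{l-1})$, then $N=H^{1-l}(R/J\Lotimes D)$ satisfies $N=J'N$ for all $J'\in\Ical(Z_l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Either condition in (i) forces $D\in\D^{\le0}$. Let $J=(\xx)$. If $R/J\Lotimes D\in\D^{\le s}$, then by base change $M\Lotimes D\in\D^{\le s}$ for every $R/J$-module $M$. The cohomology of $K(\xx)$ consists of $R/J$-modules, and $H^0(K(\xx))=R/J$. Hence $K(\xx)\otimes D$ and $R/J\Lotimes D$ have the same top cohomology. This proves the equivalence, and the last claim of (i) follows by passing to direct limits.

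Part (ii) follows from (i), since $\RHom_R(P,D)=P^*\Lotimes D$, and (iii) is immediate from (i). In (iv), the module $N$ is the top cohomology of $R/J\Lotimes D$. So $N/J'N=H^{1-l}(R/(J+J')\Lotimes D)$, which vanishes by (i).
\end{proof}

\subsection{Cell complexes}
Let $\Scal$ be the set of complexes $K^*(\xx)[n]$ with $n\le b$ and $V(\xx)\subseteq Z_n$. Then $\Scal[-1]\subseteq\Scal$ and $\Dcal=\Scal^{\perp_{>0}}$.

A \newterm{cell complex} is a complex $X$ which, as a graded module, is a direct sum of members of $\Scal$, called its cells. Each cell is assigned a level in $\mathbb N$, and on each cell the differential of $X$ must agree with that of the cell modulo cells of lower level. A subcomplex spanned by cells is called \newterm{cellular}. Cellular subcomplexes and the corresponding quotients are again cell complexes. By induction on levels, $X$ is the directed union of its cellular subcomplexes with finitely many cells, which we call \newterm{finite}. Cell complexes are homotopy projective complexes of free modules, concentrated in degrees $\ge-b$.

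The first part of the next proposition is the usual small object argument, cf.\ \cite{SP}.

\begin{prop}\label{prop:cells}
In Setting~\ref{setting}, the class $\Xcal$ consists of the retracts in $\D(R)$ of cell complexes. Moreover, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T$ is tilting,
\item every cell complex belongs to $\Wcal$,
\item $\Xcal\subseteq\Wcal$.
\end{enumerate}
\end{prop}

\begin{proof}
Cell complexes lie in $\Xcal$ by its closure properties. Given $X\in\Xcal$, we build cell complexes $0=X_0\subseteq X_1\subseteq\cdots$ with compatible chain maps $u_t\colon X_t\to X$. To obtain $X_{t+1}$, attach a cell $S$ along each chain map from an object $S\in\Scal$ to the cone of $u_t$. By compactness, the cone of $\bigcup_tX_t\to X$ lies in $\Scal^{\perp_0}=\Dcal[1]$. The map from $X$ to this cone is zero, so $X$ is a retract of $\bigcup_tX_t$.

This gives (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) holds because $\Add T\subseteq\Xcal$. Assume (i). We first show, by induction on $N\ge0$, that $\Xcal\cap\Dcal[-N]\subseteq\Wcal$. For $X$ in this class, put $I=\Hom(T[-N],X)$ and consider the canonical triangle
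\[T^{(I)}[-N]\to X\to X'\to T^{(I)}[1-N].\]
Applying $\Hom(T,-)$ shows that $X'\in\Dcal[1-N]$. If $N=0$, then $X\to X'$ vanishes, so $X\in\Add T\subseteq\Wcal$. If $N>0$, then $X'\in\Xcal$. So $X'\in\Wcal$ by induction, and $X\in\Wcal$. In particular, all bounded objects of $\Xcal$ lie in $\Wcal$.

Now let $X$ be a cell complex, and consider the triangle $\sigma^{>0}X\to X\to\sigma^{\le0}X\to(\sigma^{>0}X)[1]$. Its last term is homotopy projective, as the two middle terms are, and it is concentrated in degrees $\ge0$. Hence it lies in $\Xcal$. So the bounded complex $\sigma^{\le0}X$ lies in $\Xcal$, and therefore in $\Wcal$. As $\sigma^{>0}X\in\D^{\ge0}\subseteq\Wcal$, we get $X\in\Wcal$.
\end{proof}

\section{The tilting criterion}

Our goal in this section is to decide when $\Xcal\subseteq\Wcal$. We work in Setting~\ref{setting} and use the following terminology.

\begin{dfn}
Let $W$ and $Z$ be Thomason sets. A module $E$ is \newterm{$W$-divisible away from $Z$} if $E/JE$ is $Z$-torsion for all $J\in\Ical(W)$. A module $M$ is \newterm{$W$-reduced away from $Z$} if every submodule which is $W$-divisible away from $Z$ is $Z$-torsion. For $Z=\emptyset$ we just say \newterm{$W$-divisible} and \newterm{$W$-reduced}.
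\end{dfn}

Being $W$-reduced away from $Z$ passes to direct sums, as one sees by projecting onto the summands. It is also invariant under homomorphisms with $Z$-torsion kernel and cokernel, as one sees by taking images and preimages of submodules. The conditions of the Introduction now read as follows. For all integers $n$ and $i$:
\begin{enumerate}
\item[(T1)] $H^i_{Z_n}(R)$ is annihilated by an ideal from $\Ical(Z_{n-i-1})$;
\item[(T2)] $H^i_{Z_n}(R)$ is $Z_{n-i}$-reduced away from $Z_{n+1}$.
\end{enumerate}
They are invariant under reindexing $\Phi$. In Setting~\ref{setting} they are void unless $0\le i<n\le b$.

\subsection{Sufficiency}
We will cut a cell complex into pieces living on the strata $Z_m\setminus Z_{m+1}$. The first lemma recognizes objects of $\Wcal$ on a stratum.

\begin{lemma}\label{lem:inW}
Let $Z$ be a Thomason set, $l\in\Zbb$, and $N$ a module which is $Z_l$-reduced away from $Z$. Assume that $JN$ is $Z$-torsion for some $J\in\Ical(Z_{l-1})$. Then $(L_ZN)[l]\in\Wcal$.
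\end{lemma}

\begin{proof}
Replacing $N$ by $N/JN$, we may assume $JN=0$. Then $L_ZN=L_ZR\Lotimes N$ is represented by a complex of $R/J$-modules, and it lies in $\D^{\ge0}$. For $D\in\Dcal$ we have
\[\RHom_R(D,L_ZN)\cong\RHom_{R/J}(R/J\Lotimes D,L_ZN).\]
By Lemma~\ref{lem:basic}(i), this complex lies in $\D^{\ge l-1}$, and its cohomology in degree $l-1$ is
\[\Hom_R\bigl(H^{1-l}(R/J\Lotimes D),\,H^0(L_ZN)\bigr).\]
By Lemma~\ref{lem:basic}(iv), the image of any such homomorphism is $Z_l$-divisible. The module $H^0(L_ZN)$ is $Z_l$-reduced away from $Z$, so this image is $Z$-torsion, and hence zero. Thus $\RHom_R(D,L_ZN)\in\D^{\ge l}$.
\end{proof}

\begin{lemma}\label{lem:content}
Let $X$ be a cell complex, $m\in\Zbb$, and $Z=Z_{m+1}$. Let $C(X)$ be the cokernel of $X^{-m-1}\to X^{-m}$.
\begin{enumerate}[label=(\roman*)]
\item For $\pp\notin Z$, we have $X_\pp\in\D^{\ge-m}$, and $C(X)_\pp$ is a projective $R_\pp$-module.
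\item If a module $M$ is $W$-reduced away from $Z$, then so is $M\otimes C(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\pp\notin Z$. A cell $K^*(\xx)[n]$ is concentrated in degrees $\ge-m$ if $n\le m$, and it is contractible at $\pp$ if $n>m$. So (i) holds for a single cell, and its first claim follows for all cell complexes. For a cellular subcomplex $X'\subseteq X$ we then have $H^{-m-1}(X/X')_\pp=0$, so the sequence
\[0\to C(X')_\pp\to C(X)_\pp\to C(X/X')_\pp\to0\]
is exact. Filtering $X$ by levels, we see that $C(X)_\pp$ is projective. Applied to $X/X'$, this shows that the sequence splits.

For (ii), put $C=C(X)$ and let $E\subseteq M\otimes C$ be $W$-divisible away from $Z$. For each $y\in E$ choose a finite cellular subcomplex $X'$ and a preimage $y'\in M\otimes C(X')$. Let $E'\subseteq M$ be generated by all the elements $(1\otimes\varphi)(y')$, where $y\in E$ and $\varphi\in\Hom_R(C(X'),R)$.

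The modules $C(X')$ are finitely presented, and $C(X')_\pp\to C_\pp$ is a split monomorphism for $\pp\notin Z$. For such $\pp$ we therefore have
\[E'_\pp=\sum_{\psi\in\Hom_{R_\pp}(C_\pp,R_\pp)}(1\otimes\psi)(E_\pp).\]
Consequently $E'$ is $W$-divisible away from $Z$, and so $E'_\pp=0$ for all $\pp\notin Z$. As $C_\pp$ is projective, this forces $E_\pp=0$.
\end{proof}

\begin{prop}\label{prop:suff}
If \textup{(T1)} and \textup{(T2)} hold, then $T$ is tilting.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cells} it suffices to show that a cell complex $X$ lies in $\Wcal$. We have $\Gamma_{Z_0}X=X$ and $\Gamma_{Z_{b+1}}X=0$, and there are triangles
\[\Gamma_{Z_{m+1}}X\to\Gamma_{Z_m}X\to L_{Z_{m+1}}\Gamma_{Z_m}X\to\Gamma_{Z_{m+1}}X[1].\]
So we fix $m\ge0$, put $Z=Z_{m+1}$ and $G=L_Z\Gamma_{Z_m}$, and prove that $GX\in\Wcal$.

By Lemma~\ref{lem:content}(i), $GX\cong G(\tau^{\ge-m}X)$. The complex $\tau^{\ge-m}X$ is a finite extension of $C(X)[m]$, of shifts $X^{-t}[t]$ of free modules with $0<t<m$, and of an object of $\D^{\ge0}$. The functor $G$ preserves $\D^{\ge0}$, and $\Wcal[-1]\subseteq\Wcal$. It is therefore enough to show $(GP)[m]\in\Wcal$ when $P$ is free or $P=C(X)$.

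In both cases $P_\pp$ is flat for $\pp\notin Z$. So the natural map $H^i_{Z_m}(R)\otimes P\to H^i_{Z_m}(P)$ has $Z$-torsion kernel and cokernel. By (T1), (T2) and Lemma~\ref{lem:content}(ii), the module $N=H^i_{Z_m}(P)$ satisfies the hypotheses of Lemma~\ref{lem:inW} with $l=m-i$. Hence $(L_ZH^i_{Z_m}(P))[m-i]\in\Wcal$. Finally, $(GP)[m]$ is a finite extension of these objects, for $0\le i<m$, and of an object of $\D^{\ge0}$.
\end{proof}

\subsection{Necessity}\label{subsec:telescope}
Let $Z$ be a Thomason set of countable type. Choose ideals $J_t=(\xx_t)\in\Ical(Z)$, $t\ge1$, such that $J_{t+1}\subseteq J_t^2$ and every member of $\Ical(Z)$ contains some $J_t$. Let $r_t$ be the length of $\xx_t$. We attach two telescopes to these data.

First, write the entries of $\xx_{t+1}$ as linear combinations of those of $\xx_t$ with coefficients in $J_t$. The exterior powers of the coefficient matrix form a chain map $K(\xx_{t+1})\to K(\xx_t)$. It is the identity in degree $0$ and vanishes modulo $J_t$ in all other degrees. The direct limit of the dual system has $Z$-torsion cohomology, and its projection to $R$ becomes an isomorphism modulo each $J_t$. The cone of this projection is thus killed by tensoring with any $K(\xx)$ such that $V(\xx)\subseteq Z$. Hence
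\begin{equation}\label{eq:telescope}
\Gamma_ZR\cong\varinjlim_tK^*(\xx_t).
\end{equation}

Second, put $E_0=R$ and $E_t=E_{t-1}\otimes R^{r_t}$, with maps $E_{t-1}\to E_t$ given by $e\mapsto e\otimes\xx_t$. Define
\[F_Z=\varinjlim_tE_t.\]
This is a flat variant of the Fuchs--Salce modules used in \cite{H16}. It is $Z$-divisible, flat, and of projective dimension at most one. For $\pp\notin Z$ the transition maps become split monomorphisms over $R_\pp$, so $(F_Z)_\pp$ is a non-zero free module. For $Z=\emptyset$ we take $\xx_t=(1)$, so that $F_\emptyset=R$.

\begin{lemma}\label{lem:test}
Let $Z$ be of countable type and let $M$ be a module with $\Hom_R(F_Z,M)=0$. Then $M$ is $Z$-reduced. If in addition $\Ext^1_R(F_Z,M^{(\omega)})=0$, then $M$ is annihilated by an ideal from $\Ical(Z)$.
\end{lemma}

\begin{proof}
If $N$ is $Z$-divisible, any map $E_{t-1}\to N$ extends to $E_t$, because $N=J_tN$. So every element of $N$ lies in the image of a map $F_Z\to N$. This proves the first claim.

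For the second claim, consider the tower $A_t=\Hom_R(E_t,M)$. By assumption $\varprojlim A_t=0$ and $\varprojlim^1A_t^{(\omega)}=0$. By Emmanouil's theorem \cite{Em}, the latter is equivalent to the Mittag-Leffler condition for $(A_t)$. A Mittag-Leffler tower with zero limit is pro-zero, so $A_t\to A_0=M$ vanishes for some $t$. The image of this map is $J_1\cdots J_tM$.
\end{proof}

\begin{lemma}\label{lem:inX}
Let $Z'\subseteq Z_n$ and $Z''\subseteq Z_{n+1}$ be Thomason sets of countable type. Then $(\Gamma_{Z'}R\otimes F_{Z''})[n]\in\Xcal$. In particular, $(\Gamma_{Z'}R)[n]\in\Xcal$.
\end{lemma}

\begin{proof}
Take the sequences $\xx_t$ attached to $Z'$ and the modules $E_t$ attached to $Z''$. By \eqref{eq:telescope}, our object is the homotopy colimit of the perfect complexes $X_t=(K^*(\xx_t)\otimes E_t)[n]$. The dual $X_t^*$ lies in $\D^{\le n}$ and has $Z_n$-torsion cohomology. So $X_t\in\Xcal$ by Lemma~\ref{lem:basic}(ii).

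Let $Y$ be the cone of $X_t\to X_{t+1}$. Then $Y^*$ lies in $\D^{\le n+1}$ and has $Z_n$-torsion cohomology. Moreover, $H^{n+1}(Y^*)$ is the cokernel of $H^n(X^*_{t+1})\to H^n(X^*_t)$. It is thus a quotient of the cokernel of $E_{t+1}^*\to E_t^*$, which is $Z''$-torsion. So $Y\in\Xcal$ as well, and the claim follows.
\end{proof}

\begin{prop}\label{prop:nec}
If $\Phi$ is of countable type and $T$ is tilting, then \textup{(T1)} and \textup{(T2)} hold.
\end{prop}

\begin{proof}
Let $X\in\Xcal$ and $l\in\Zbb$, and put $F=F_{Z_l}$. By Proposition~\ref{prop:cells}, $Y=X^{(\omega)}$ lies in $\Wcal$. By Lemma~\ref{lem:basic}(iii), $F[l-1]\in\Dcal$. Hence $\RHom_R(F,Y)\in\D^{\ge1-l}$. As $\pd F\le1$, there are exact sequences
\[0\to\Ext^1_R(F,H^{j-1}(Y))\to H^j\RHom_R(F,Y)\to\Hom_R(F,H^j(Y))\to0.\]
Use them for $j=-l$ and $j=-l-1$. By Lemma~\ref{lem:test}, $H^{-l}(X)$ is $Z_l$-reduced, and $H^{-l-1}(X)$ is annihilated by an ideal from $\Ical(Z_l)$.

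We apply this to the objects of Lemma~\ref{lem:inX}. Taking $X=(\Gamma_{Z_n}R)[n]$ and $l=n-i-1$ gives (T1). Next put $F'=F_{Z_{n+1}}$, and take $X=(\Gamma_{Z_n}R\otimes F')[n]$ and $l=n-i$. We find that $H^i_{Z_n}(R)\otimes F'$ is $Z_{n-i}$-reduced.

Let $E\subseteq H^i_{Z_n}(R)$ be $Z_{n-i}$-divisible away from $Z_{n+1}$. Tensoring with $F'$ kills $Z_{n+1}$-torsion modules. So $E\otimes F'$ is a $Z_{n-i}$-divisible submodule of $H^i_{Z_n}(R)\otimes F'$, and hence it is zero. Since $F'_\pp$ is a non-zero free module for $\pp\notin Z_{n+1}$, the module $E$ is $Z_{n+1}$-torsion. This is (T2).
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $R$ be a commutative ring and $\Phi$ a bounded Thomason filtration. If \textup{(T1)} and \textup{(T2)} hold, then $T_\Phi$ is tilting. The converse is true if $\Phi$ is of countable type.

In particular, if $R$ is countable, then $\Phi\mapsto T_\Phi$ is a bijection between the bounded Thomason filtrations satisfying \textup{(T1)} and \textup{(T2)} and the equivalence classes of bounded tilting complexes.
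\end{thm}

\begin{proof}
Combine Propositions~\ref{prop:suff} and~\ref{prop:nec} with Theorem~\ref{thm:silting}. A countable ring has only countably many finitely generated ideals, so all its filtrations are of countable type.
\end{proof}

The criterion has a precise meaning for arbitrary filtrations as well. In a forcing extension, we interpret $\Phi$ as the filtration defined by the same finitely generated ideals.

\begin{cor}\label{cor:absolute}
Let $R$ be a commutative ring and $\Phi$ a bounded Thomason filtration. Then \textup{(T1)} and \textup{(T2)} hold if and only if $T_\Phi$ is tilting in every forcing extension.
\end{cor}

\begin{proof}
Forcing changes neither the sets $\Ical(Z_n)$ nor the modules $H^i_{Z_n}(R)$, so (T1) is absolute. The largest submodule of a module $M$ which is $W$-divisible away from $Z$ is reached by iterating the operation
\[E\mapsto\{y\in E\mid\forall J\in\Ical(W)\ \exists J'\in\Ical(Z)\colon J'y\subseteq JE\}\]
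transfinitely, starting with $M$ and intersecting at limit stages. So (T2) is absolute too. Now apply Theorem~\ref{thm:main}, using for the converse an extension in which $R$ becomes countable.
\end{proof}

For most noetherian rings met in practice, (T1) is numerical. A noetherian ring is \newterm{CM-excellent} if it is universally catenary, its localizations have Cohen--Macaulay formal fibres, and its finitely generated algebras have open Cohen--Macaulay locus. Excellent rings are examples.

Over such a ring, Kawasaki's form of Faltings' annihilator theorem \cite[Theorem~1.1]{Ka} (see also \cite{Ta}) says the following. Let $Y$ and $Z$ be specialization closed. Then the modules $H^i_Z(R)$ with $i\le t$ are annihilated by an ideal from $\Ical(Y)$ if and only if $\depth R_\pp+\hgt(\qq/\pp)>t$ for all primes $\pp\subseteq\qq$ with $\pp\notin Y$ and $\qq\in Z$.

\begin{cor}\label{cor:numerical}
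Let $R$ be CM-excellent, let $\Phi$ correspond to the function $f$, and put
\[\delta=\max_{\pp\subseteq\qq}\bigl(f(\qq)-f(\pp)-\depth R_\pp-\hgt(\qq/\pp)\bigr).\]
Then \textup{(T1)} is equivalent to $\delta\le1$, and $\delta\le0$ implies \textup{(T2)}. So for $\Phi$ of countable type, $T_\Phi$ is tilting if and only if either $\delta\le0$, or $\delta=1$ and \textup{(T2)} holds.
\end{cor}

\begin{proof}
Let $e\in\{0,1\}$. Apply the quoted theorem with $Z=Z_n$ and $Y=Z_{n-t-e}$, for all $n$ and $t$. It shows that $\delta\le e$ if and only if each $H^i_{Z_n}(R)$ is annihilated by an ideal from $\Ical(Z_{n-i-e})$. For $e=1$ this is (T1). For $e=0$ it implies (T2), since a module annihilated by an ideal from $\Ical(W)$ is $W$-reduced away from any set.
\end{proof}

Both outcomes occur for $\delta=1$. The next example also shows that the words ``away from $Z_{n+1}$'' cannot be dropped from (T2).

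\begin{ex}
Let $R=k[x,y,z]$ for any field $k$. Put $Z_1=V(x)\cup V(y,z)$ and $Z_2=V(x)$, and let $Z_3$ be either $\emptyset$ or $V(x,y,z)$, with $Z_4=\emptyset$. The only non-zero module $H^i_{Z_n}(R)$ with $i<n$ is $M=H^1_{Z_2}(R)=R_x/R$, and (T1) holds.

The module $M$ is free over $k[y,z]$, so it is $Z_1$-reduced. Hence $T_\Phi$ is tilting if $Z_3=\emptyset$. On the other hand, $M=xM$, so $M$ is $Z_1$-divisible away from $V(x,y,z)$. Hence $T_\Phi$ is not tilting if $Z_3=V(x,y,z)$.
\end{ex}

\begin{ex}\label{ex:hochster}
Let $k$ be a countable field and $d\in\{2,3\}$. Apply Hochster's construction \cite{Ho} to countably many copies of the subring $k+(s_1,\dots,s_d)^2$ of $k[s_1,\dots,s_d]$. It produces a countable noetherian domain $R$ with infinitely many maximal ideals, in which each non-zero element lies in only finitely many of them. Each $R_\mm$ is the localization at the origin of the analogous subring over an extension field of $k$.

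Let $f=\hgt$, which is a codimension function. For $i<n\le d$, the module $H^i_{Z_n}(R)$ vanishes unless $i=1$. In that case it equals $M=\bigoplus_\mm R/\mm$. This module is faithful and $Z_d$-reduced, so (T2) holds.

If $d=2$, then (T1) holds too, and $T_\Phi$ is tilting. The Cohen--Macaulay locus of $R$ is not open, so $R$ is not a homomorphic image of a Cohen--Macaulay ring \cite{Ka2}. This answers the tilting form of \cite[Question~7.8]{HNS} in the negative.

If $d=3$, then (T1) fails for $(n,i)=(3,1)$, and $T_\Phi$ is not tilting. However, the restriction of $\Phi$ to each $R_\mm$ satisfies (T1) and (T2), and so it is tilting.
\end{ex}

\section{Regular domains of dimension two}

In this section we remove the countability assumption for regular surfaces.

\begin{setting}\label{setting:surface}
Let $R$ be a regular noetherian domain of dimension two with quotient field $Q$. Let $\Phi$ correspond to a bounded order-preserving function $f$ with $f(0)=0$.
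\end{setting}

A \newterm{curve} is a prime of height one; it is an invertible ideal. Two curves $\pp$ and $\pp'$ \newterm{meet} if $\pp+\pp'\neq R$. Let $\Delta$ be the graph whose vertices are the curves $\pp$ with $f(\pp)=2$, two of them being adjacent if they meet.

For a set $A$ of curves, let $R_A\subseteq Q$ be the union of the inverses of all finite products of members of $A$, repetitions allowed. This is a flat $R$-algebra. If $Z=\bigcup_{\pp\in A}V(\pp)$, then $L_ZR=R_A$ and $\Gamma_ZR=(R_A/R)[-1]$. Note also that $Q\in\Dcal$ by Lemma~\ref{lem:basic}(iii).

\begin{lemma}\label{lem:nakayama}
In Setting~\ref{setting:surface}, assume $f\le2$, take $b=2$, and let $X$ be a cell complex.
\begin{enumerate}[label=(\roman*)]
\item $X\in\D^{\ge-1}$. Every associated prime of $H^{-1}(X)$ is a curve which contains the sequence $\xx$ of some cell $K^*(\xx)[2]$ of $X$, and so it lies in $\Delta$.
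\item Let $E\subseteq H^{-1}(X)$ be a submodule and $\pp$ a curve such that $E_\pp=0$ and $E=\pp E$. Then $E_\mm=0$ for every maximal ideal $\mm\supseteq\pp$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J=(\xx)\ne0$, then $H^0(K^*(\xx))=0$ and $H^1(K^*(\xx))\cong J^{-1}/R$. The associated primes of $J^{-1}/R\subseteq Q/R$ are curves containing $J$. This proves (i) for a single cell. Hence all cell complexes lie in $\D^{\ge-1}$, and for a cellular subcomplex $X'\subseteq X$ the sequence
\begin{equation}\label{eq:leftexact}
0\to H^{-1}(X')\to H^{-1}(X)\to H^{-1}(X/X')
\end{equation}
is exact. Filtering by levels gives the rest of (i).

For (ii), let $y$ generate $\pp R_\mm$. Let $X'$ be a finite cellular subcomplex and put $E'=E\cap H^{-1}(X')$. By \eqref{eq:leftexact} and (i), the associated primes of $E/E'$ are curves, and they differ from $\pp$ because $E_\pp=0$. So $y$ is a non-zero-divisor on $(E/E')_\mm$. From $E_\mm=yE_\mm$ we deduce $E'_\mm=yE'_\mm$. As $E'$ is finitely generated, $E'_\mm=0$ by Nakayama's lemma. Finally, $E$ is the union of the submodules $E'$.
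\end{proof}

\begin{thm}\label{thm:surface}
In Setting~\ref{setting:surface}, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $T_\Phi$ is tilting;
\item $f\le2$, and every countable connected component of $\Delta$ contains a curve which meets a curve $\pp$ with $f(\pp)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$: By Proposition~\ref{prop:cells} we have $\Xcal\subseteq\Wcal$. Let $\mm$ be a maximal ideal and $E(R/\mm)$ the injective envelope of $R/\mm$. By Lemma~\ref{lem:inX}, the object $(\Gamma_{V(\mm)}R)[f(\mm)]=E(R/\mm)[f(\mm)-\hgt\mm]$ lies in $\Wcal$. Since $Q\in\Dcal$ and $\Hom_R(Q,E(R/\mm))\ne0$, we get $f(\mm)\le\hgt\mm$. Hence $f\le2$.

Suppose that $A$ is a countable component of $\Delta$ which meets no curve with $f=1$. Put $Z=\bigcup_{\pp\in A}V(\pp)$ and $M=R_A/R$. By Lemma~\ref{lem:inX}, $M[1]=(\Gamma_ZR)[2]\in\Wcal$. So $\Hom(D,M)=0$ for all $D\in\Dcal$.

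Choose ideals $J_t$ for $Z$ as in Section~\ref{subsec:telescope}, and put $\widehat R=\varprojlim R/J_t$ and $D=R_A\otimes\widehat R$. The ring $\widehat R$ acts on $M$, so the surjection $R_A\to M$ factors through $D$. To reach a contradiction, we show that $D\in\Dcal$. By Lemma~\ref{lem:basic}(i) and prime filtrations, it suffices to check that $R/\pp\Lotimes D=0$ for all $\pp\in Z_1$.

If $\pp\in Z$, this holds because $R/\pp\Lotimes R_A=0$. If $\pp\in Z_1\setminus Z$, then $V(\pp)\cap Z=\emptyset$ by the choice of $A$, so $R/\pp\Lotimes R/J_t=0$ for all $t$. The module $R/\pp$ is a perfect complex, and $\widehat R$ is the homotopy limit of the $R/J_t$. Hence $R/\pp\Lotimes\widehat R=0$.

$(ii)\Rightarrow(i)$: Let $X$ be a cell complex and $D\in\Dcal$. Since $X\in\D^{\ge-1}$ and $D\in\D^{\le0}$, we only have to show that every homomorphism from $N=H^0(D)$ to $H^{-1}(X)$ vanishes. The module $N$ is $Z_1$-divisible. For $\pp\in\Delta$ we have $R/\pp\Lotimes D\in\D^{\le-2}$, so $\pp\otimes N\to N$ is an isomorphism. Hence $N$ is an $R_\Delta$-module.

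Let $E$ be the image of a homomorphism $N\to H^{-1}(X)$, and put $A=\Ass E$. By Lemma~\ref{lem:nakayama}(i), $A\subseteq\Delta$, and $A$ is the set of curves in the support of $E$. By Lemma~\ref{lem:nakayama}(ii), every curve in $Z_1$ which meets a member of $A$ belongs to $A$. So $A$ is a union of components of $\Delta$, none of which meets a curve with $f=1$.

We claim that each $\pp\in A$ meets only countably many curves of $\Delta$. Then all these components are countable, so (ii) gives $A=\emptyset$ and $E=0$.

As $N$ is an $R_\Delta$-module, there is a homomorphism $\varphi\colon R_\Delta\to H^{-1}(X)$ such that $\varphi(1)$ is non-zero at $\pp$. For countable $\Delta_0\subseteq\Delta$, the module $R_{\Delta_0}$ is countably generated. By Lemma~\ref{lem:nakayama}(i), $\Ass H^{-1}(X_0)$ is countable whenever $X_0$ has countably many cells. Closing off in $\omega$ steps, we therefore find a countable set $\Delta_0\subseteq\Delta$ and a cellular subcomplex $X_0\subseteq X$ with countably many cells such that
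\[\pp\in\Delta_0,\qquad\varphi(R_{\Delta_0})\subseteq H^{-1}(X_0),\qquad\Ass H^{-1}(X_0)\subseteq\Delta_0.\]

Suppose that there are $\pp'\in\Delta\setminus\Delta_0$ and a maximal ideal $\mm\supseteq\pp+\pp'$. Put $\Delta_1=\Delta_0\cup\{\pp'\}$. By \eqref{eq:leftexact}, $\varphi$ induces a map $R_{\Delta_1}/R_{\Delta_0}\to H^{-1}(X/X_0)$. Its image $\overline E$ is supported in $V(\pp')$, and it satisfies $\overline E=\pp\overline E$. Lemma~\ref{lem:nakayama}(ii), applied to $X/X_0$ and $\pp$, gives $\overline E_\mm=0$. But $\Ass\overline E\subseteq\{\pp'\}$ and $\pp'\subseteq\mm$, so $\overline E=0$.

Thus $E_1=\varphi(R_{\Delta_1})$ is contained in $H^{-1}(X_0)$, and so $(E_1)_{\pp'}=0$. Also $E_1=\pp'E_1$. Lemma~\ref{lem:nakayama}(ii), now applied to $\pp'$, gives $(E_1)_\mm=0$. This contradicts the choice of $\varphi(1)$. So all curves of $\Delta$ which meet $\pp$ lie in $\Delta_0$, which proves the claim.
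\end{proof}

\begin{ex}
Let $R=\Zbb[x]$, with $f=2$ on $V(x)$ and $f=1$ on the remaining non-zero primes. The curve $(x)$ meets the curve $(2)$, so $T_\Phi$ is tilting. Consider
\[T'=Q\oplus Q/R_x\oplus(R_x/R)[1].\]
Its summands lie in $\Dcal$ by Lemma~\ref{lem:basic}(i). They lie in $\Xcal$ by Lemma~\ref{lem:inX}, applied with principal ideals $J_t$ for $n=0,1,2$. So $T'\in\Xcal\cap\Dcal$, and this class is $\Add T_\Phi$ by the proof of Proposition~\ref{prop:cells}. Since $R$ lies in the thick subcategory generated by $T'$, the complex $T'$ is tilting.
\end{ex}

\begin{rmk}\label{rmk:indecent}
Let $T_\Phi$ be tilting as in Theorem~\ref{thm:surface}, and assume that $\Delta$ contains a curve $\pp$. The restriction of $\Phi$ to $R_\pp$ violates (T2), so the tilting property is lost under localization.

Moreover, $T_\Phi$ is not \emph{decent} in the sense of \cite{H24}; by that paper, this means that its character dual is not cotilting. Indeed, decency would give $T_\Phi^{(I)}\otimes R_\pp\in\Wcal$ for all sets $I$. By the proof of Proposition~\ref{prop:cells}, we would then have $X\otimes R_\pp\in\Wcal$ for all bounded $X\in\Xcal$. This fails for $X=(R_{\{\pp\}}/R)[1]$, because $X\otimes R_\pp=(Q/R_\pp)[1]$ and $Q\in\Dcal$.
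\end{rmk}

\section{The dependence on cardinal arithmetic}

In dimension two, only the distinction between countable and uncountable sets played a role. In this last section we show that each further dimension detects one more cardinal.

\begin{setting}\label{setting:affine}
Let $R$ be a Cohen--Macaulay domain of dimension $d\ge1$, finitely generated over a field $k$, with quotient field $Q$. For $c\ge2$, let $T_c$ be the silting complex of the filtration
\[Z_0=\Spec R,\qquad Z_1=\dots=Z_c=\Spec R\setminus\{0\},\qquad Z_{c+1}=\emptyset.\]
\end{setting}

We take $b=c$. If $D\in\Dcal$, then $K(s)\otimes D\in\D^{\le-c}$ for all $0\neq s\in R$. Hence $H^j(D)$ is a $Q$-vector space for $j\ge2-c$, and $H^{1-c}(D)$ is divisible. As before, $Q\in\Dcal$.

The next lemma extends a computation of Gruson \cite{Gr}, which concerns $P=A$, to free modules of arbitrary rank.

\begin{lemma}\label{lem:vanishing}
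Let $A=k[x_1,\dots,x_d]$, with quotient field $Q_A$. Assume $1\le c\le d$ and $|k|\ge\aleph_{c-1}$. Then $\RHom_A(Q_A,P)\in\D^{\ge c}$ for every free $A$-module $P$.
\end{lemma}

\begin{proof}
For $1\le j\le c$, choose a subset $S_j\subseteq k$ of cardinality $\aleph_{j-1}$. Let $A_j$ be the localization of $A$ at all the elements $x_l-a$ with $l\le j$ and $a\in S_l$, and put $A_0=A$. If $A'$ is a localization of $A_j$, then
\[\RHom_A(A',P)\cong\RHom_A(A',\RHom_A(A_j,P)).\]
So it suffices to show, by induction on $j\le c$, that $\RHom_A(A_j,P)\in\D^{\ge j}$.

Assume this for some $j<c$, and put $t=x_{j+1}$. By the displayed formula, $\RHom_A(A_{j+1},P)$ lies in $\D^{\ge j}$, and its cohomology in degree $j$ is $\Hom_A(A_{j+1},\Ext^j_A(A_j,P))$. We must therefore show that an element $\xi\in\Ext^j_A(A_j,P)$ which is divisible by $t-a$ for all $a\in S_{j+1}$ is zero. For $j=0$ this is clear, since $S_1$ is infinite.

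Let $j\ge1$. Let $k_0\subseteq k$ be the subfield generated by $S_1\cup\dots\cup S_j$, which has cardinality $\aleph_{j-1}$. Put $B=k_0[x_1,\dots,x_j]$, and let $N$ be the localization of $B$ at the same elements as $A_j$. Then $A_j=A\otimes_BN$, and so $\Ext^j_A(A_j,P)=\Ext^j_B(N,P)$. We may write $P=B\otimes_{k_0}V[t]$ for a $k$-vector space $V$.

The $B$-module $N$ has a free resolution whose terms have cardinality at most $\aleph_{j-1}$. Hence $\xi$ is the image of an element $\xi_0\in\Ext^j_B(N,B\otimes_{k_0}U)$, for some $k_0$-subspace $U\subseteq V[t]$ of cardinality at most $\aleph_{j-1}$. Each non-zero element of $U$ has finitely many roots in $k$, and $|S_{j+1}|=\aleph_j$. So there is $a\in S_{j+1}$ such that evaluation at $a$ is injective on $U$.

The evaluation $U\to V$ is then a split monomorphism of $k_0$-vector spaces. It therefore induces an injection
\[\Ext^j_B(N,B\otimes_{k_0}U)\to\Ext^j_B(N,B\otimes_{k_0}V).\]
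This injection sends $\xi_0$ to the evaluation of $\xi$ at $a$, which vanishes because $\xi$ is divisible by $t-a$. Thus $\xi_0=0$, and $\xi=0$.
\end{proof}

\begin{thm}\label{thm:cardinal}
In Setting~\ref{setting:affine}, the complex $T_c$ is tilting if and only if $c\le d$ and $|k|\ge\aleph_{c-1}$.
\end{thm}

\begin{proof}
By Noether normalization and the Cohen--Macaulay property, $R$ is a finitely generated projective module over a polynomial subring $A=k[x_1,\dots,x_d]$. We have $Q=R\otimes_AQ_A$.

Assume first that $c\le d$ and $|k|\ge\aleph_{c-1}$. For a free $R$-module $P$, Lemma~\ref{lem:vanishing} gives
\[\RHom_R(Q,P)\cong\RHom_A(Q_A,P)\in\D^{\ge c}.\]
Let $X$ be a cell complex. It consists of free modules in degrees $\ge-c$, so $\RHom_R(Q,X)\in\D^{\ge0}$. Moreover, $X\in\D^{\ge1-c}$, because $H^0(K^*(\xx))=0$ when $(\xx)\ne0$.

Any $D\in\Dcal$ is a finite extension of $\tau^{\le1-c}D$ and of objects $V[l]$, where $V$ is a $Q$-vector space and $l\ge0$. The functor $\RHom_R(-,X)$ sends each of these into $\D^{\ge0}$. So $X\in\Wcal$, and $T_c$ is tilting by Proposition~\ref{prop:cells}.

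Assume now that $c>d$ or $|k|\le\aleph_{c-2}$. We claim that $\pd_RQ\le c-1$. In the first case, $\pd_RQ\le\pd_AQ_A\le d$. In the second case, $Q$ is a direct limit of free modules over a directed set of cardinality at most $\aleph_{c-2}$, and such a limit has projective dimension at most $c-1$ \cite{Os}. Since $c\ge2$, we also get $\pd_R(Q/R)\le c-1$.

Let $D\in\Dcal$. The functor $\RHom_R(Q/R,-)$ vanishes on $Q$-vector spaces, so
\[\RHom_R(Q/R,D)\cong\RHom_R(Q/R,\tau^{\le1-c}D).\]
This complex lies in $\D^{\le0}$, and its cohomology in degree $0$ is $\Ext_R^{c-1}(Q/R,H^{1-c}(D))$. By a theorem of Bazzoni and Herbera \cite[Corollary~8.2]{BH}, over a domain $\Ext^1(M,N)=0$ whenever $\pd M\le1$ and $N$ is divisible. Applying this to the $(c-2)$-th syzygy of $Q/R$, we see that the cohomology in degree $0$ vanishes.

Hence $(Q/R)[1]\in\Xcal$. However, $Q\in\Dcal$ and $\Hom_R(Q,Q/R)\ne0$, so $(Q/R)[1]\notin\Wcal$. By Proposition~\ref{prop:cells}, $T_c$ is not tilting.
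\end{proof}

\begin{cor}
For $d\ge2$, the silting complex $T_d$ over $\Cbb[x_1,\dots,x_d]$ is tilting if and only if $2^{\aleph_0}\ge\aleph_{d-1}$. In particular, the realization functor
\[\D^b(\Hcal_{T_3})\to\D^b(\Cbb[x,y,z])\]
is an equivalence if and only if the continuum hypothesis fails. If \textup{ZFC} is consistent, this statement is therefore independent of \textup{ZFC}.
\end{cor}

\end{document}
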